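\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lo}{\underline\lambda}
\newcommand{\hi}{\overline\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\hd}[1]{\par\smallskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }

\begin{document}
\title{\bf Global large deviations of entropy production\\ in Gaussian dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
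\noindent{\bf Abstract.} We determine the large deviations of the entropy production of a Gaussian dynamical system, assuming only that the entropy production observable exists. The limiting generating function is expressed through the characteristic function of the generator. The large deviation principle holds along a sequence of times if and only if the norms of the forward and backward flows converge along it. These norms need not converge, even for stable reversible systems with a steady state, and we find the exact range of their oscillation. For the harmonic crystal we prove the global principle in both the reference state and the steady state. In the steady state, backflow at the band edges limits the Gallavotti--Cohen symmetry.
\end{quote}

\tableofcontents

\section{Introduction}

This paper concerns the Gaussian dynamical systems studied by Jak\v si\'c, Pillet and Shirikyan in \cite{JPS1}. Such a system is a linear flow on a real Hilbert space, started from a centered Gaussian measure. Four hypotheses are made in \cite{JPS1}: the entropy production observable exists (G1), the evolved covariances are bounded above and below (G2), they converge (G3), and the system is time reversal invariant (G4). Under all four, \cite[Theorems 2.4--2.7]{JPS1} give a local Large Deviation Principle (LDP) as $t\to\infty$. They give a global LDP along those sequences of times for which the domains of the finite time generating functions converge. Whether the domains converge is not decided there, and their location is left open even for the harmonic crystal.

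We prove three things. First, for the reference state, (G2), (G3) and (G4) can all be dropped. Under (G1) alone we compute the limiting generating function and give a necessary and sufficient condition for the global LDP. Second, the passage to subsequences cannot be avoided: (G1)--(G4) do not imply the LDP as $t\to\infty$. We determine exactly how much the domains can oscillate, and show that they converge to explicit limits when the steady state correlations are integrable. Third, we prove that they converge for the harmonic crystal, which lacks this integrability, and we identify the limits. This also answers the question in Remark~4 of \cite[Section 3.2]{JPS1}.

The role of extreme eigenvalues in the large deviations of Gaussian quadratic forms goes back to \cite{BD,BGR}, and Lemma~\ref{l:ldp} is a version of their argument. For products of two Toeplitz matrices with continuous symbols, the limit of the spectrum was found in \cite{BBB}; Theorem~\ref{t:int}\,(2) is an analogue. Global LDPs for the entropy production of stochastic models are proved in \cite{JPS2,ZS,Ge}, and for energy changes in harmonic networks in \cite{BJP}. These works assume stability of the dynamics and do not cover the present setting. Our treatment of unstable flows combines Liv\v sic's characteristic function \cite{Li} with Szeg\H o's method \cite{GS}, using approximation modulo small rank as in \cite{SC}. The operator that appears at the band edges of the crystal is the one from the quantum backflow problem \cite{BM,PG}.

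Section~2 contains the general results, Section~3 the counterexample and the crystal, and Section~4 the proofs.

\section{The model and results}

\subsection{Gaussian dynamical systems}

We use the framework of \cite[Section 2.1]{JPS1}. Thus $\cK$ is the real $\ell^2$ space over a countably infinite set, $\cL$ and $D>0$ are bounded operators on $\cK$, and $\omega$ is the centered Gaussian measure with covariance $D$. The measure lives on a weighted $\ell^2$ space to which $\cL$ extends continuously. Throughout, $M>0$ means that $M\ge c$ for some number $c>0$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $y_1,y_2,\dots$ for independent standard normal variables. Open intervals are said to converge when their endpoints converge in $\overline\R=[-\infty,\infty]$, and the limit is taken open.

Set $D_t=\e^{t\cL}D\e^{t\cL^*}$, $H_t=D_t^{-1}$ and $H=H_0$. The hypotheses of \cite{JPS1} are the following.
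\begin{quote}
{\bf (G1)} The operator $\varsigma=\frac12(\cL^*H+H\cL)$ is trace class.

{\bf (G2)} $\sup_{t\in\R}(\|D_t\|+\|H_t\|)<\infty$.

{\bf (G3)} $D_t$ converges strongly to an operator $D_\pm$ as $t\to\pm\infty$.

{\bf (G4)} Some unitary involution $\vartheta$, preserving the weighted space, commutes with $D$ and anticommutes with $\cL$.
\end{quote}
Our (G1) is equivalent to differentiability of $t\mapsto H_t-H$ in trace norm, which is the form used in \cite{JPS1}, because
\begin{equation}\label{cocycle}
H_{-t}-H=2\int_0^t\varsigma_s\,\dd s,\qquad \varsigma_s=\e^{s\cL^*}\varsigma\,\e^{s\cL}.
\end{equation}

\subsection{Entropy production observable}

Under (G1), the entropy production observable is $\sigma(x)=(x,\varsigma x)-\tr(D\varsigma)$. Its time average is
\[
\Sigma_t(x)=\frac1t\int_0^t\sigma(\e^{s\cL}x)\,\dd s=\frac1{2t}\bigl(x,(H_{-t}-H)x\bigr)-\tr(D\varsigma).
\]
Put
\[
A=D^{-1/2}\cL D^{1/2},\qquad U_t=\e^{tA},\qquad S=\tfrac12(A+A^*)=D^{1/2}\varsigma D^{1/2}.
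\]
The operator $K_t=U_t^*U_t-1$ is trace class, so $\|U_t\|\ge1$. Let $x_j(t)$ be the eigenvalues of $\log(U_t^*U_t)$. By Liouville's formula, $\sum_jx_j(t)=2t\tr S$. Hence, under $\omega$,
\begin{equation}\label{law}
t\Sigma_t\quad\text{has the law of}\quad\frac12\sum_j\bigl((\e^{x_j(t)}-1)y_j^2-x_j(t)\bigr).
\end{equation}
The generating function $e_t(\alpha)=\log\omega(\e^{-\alpha t\Sigma_t})$, which under (G4) is that of \cite{JPS1}, is therefore
\[
e_t(\alpha)=-\frac12\sum_j\phi_\alpha(x_j(t)),\qquad \phi_\alpha(x)=\log(1-\alpha+\alpha\e^x)-\alpha x,
\]
on the interval
\begin{equation}\label{Jt}
J_t=\{\alpha\,|\,(1-\alpha)H+\alpha H_{-t}>0\}=\Bigl(-\frac1{\|U_t\|^2-1},\ 1+\frac1{\|U_{-t}\|^2-1}\Bigr).
\end{equation}
It is $+\infty$ outside $J_t$.

\subsection{Entropic fluctuations with respect to the reference state}

We complexify $\cK$ when needed. Let $S_\pm$ be the positive and negative parts of $S$. Let $P_+$ be the spectral projection of $S$ for $(0,\infty)$, and set $P_-=1-P_+$, $E=P_+-P_-$ and $B=|2S|^{1/2}$. Then $A+A^*=BEB$. The characteristic function of $A$ is
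\[
\Theta(k)=1+\lim_{\varepsilon\downarrow0}EB(\ii k+\varepsilon-A)^{-1}B,\qquad k\in\R.
\]
With $\det_2$ denoting the regularized determinant, define
\begin{equation}\label{gamma}
\gamma_\pm=\frac1\pi\int_\R\log\Bigl|{\det}_2\bigl(1-2S_\pm^{1/2}(\ii k+0\mp A+2S_\pm)^{-1}S_\pm^{1/2}\bigr)\Bigr|\,\dd k .
\end{equation}

\begin{theorem}\label{t:szego}
Assume only {\rm(G1)}.
\begin{enumerate}
\item[\rm(1)] The boundary values above exist in Hilbert--Schmidt norm for almost every $k$, and $0\le\gamma_\pm<\infty$. Apart from $1$, the spectrum of $\Theta(k)E\Theta(k)^*E$ consists of positive eigenvalues $\lambda_j(k)$. The positive measure $\mu$ on $\R\setminus\{0\}$ defined by
\[
\int f\,\dd\mu=\frac1{2\pi}\int_\R\sum_jf(\log\lambda_j(k))\,\dd k
\]
satisfies $\int|x|\,\dd\mu<\infty$.
\item[\rm(2)] Let $\phi$ be continuous on $\R$, with $\phi(x)=o(|x|)$ as $x\to0$ and $\phi(x)/|x|\to c_\pm\in\R$ as $x\to\pm\infty$. Then
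\[
\lim_{t\to\infty}\frac1t\sum_j\phi(x_j(t))=\int\phi\,\dd\mu+c_+\gamma_++c_-\gamma_- .
\]
\end{enumerate}
\end{theorem}

Let $J_\mu\supset(0,1)$ be the interior of the set of $\alpha$ such that $1-\alpha+\alpha\e^x>0$ on $\supp\mu$. The function
\begin{equation}\label{e}
e(\alpha)=-\frac12\int\phi_\alpha\,\dd\mu-\frac12\bigl((1-\alpha)\gamma_++\alpha\gamma_-\bigr)
\end{equation}
is convex and real analytic on $J_\mu$.

Without (G2) the variables $\Sigma_t$ may escape to infinity, so we state the LDP on $\overline\R$. We say that it holds along $t_n\to\infty$ with a lower semicontinuous rate function $I$ if, for every Borel set $\mathcal J\subset\overline\R$,
\[
-\inf_{\operatorname{int}\mathcal J}I\le\liminf_{n\to\infty}\frac1{t_n}\log\omega(\Sigma_{t_n}\in\mathcal J)\le\limsup_{n\to\infty}\frac1{t_n}\log\omega(\Sigma_{t_n}\in\mathcal J)\le-\inf_{\overline{\mathcal J}}I .
\]
If $I(\pm\infty)=\infty$, this is the usual LDP on $\R$ with a good rate function.

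\begin{theorem}\label{t:ES}
Assume only {\rm(G1)}, and let $t_n\to\infty$.
\begin{enumerate}
\item[\rm(1)] If $J_{t_n}\to\hat J$, then $\hat J\subset J_\mu$ and $t_n^{-1}e_{t_n}(\alpha)\to e(\alpha)$ for $\alpha\in\hat J$. In particular, $t^{-1}e_t(\alpha)\to e(\alpha)$ as $t\to\infty$ for all $\alpha\in(0,1)$.
\item[\rm(2)] In that case the LDP holds along $t_n$, with
\[
I(s)=\sup_{\alpha\in\hat J}\bigl(-\alpha s-e(\alpha)\bigr),\qquad s\in\R,
\]
and $I(-\infty)=\infty$. Moreover, $I(+\infty)=0$ if $\|U_{t_n}\|\to\infty$, and $I(+\infty)=\infty$ otherwise.
\item[\rm(3)] Conversely, if the LDP holds along $t_n$, then $J_{t_n}$ converges. Equivalently, $\|U_{t_n}\|$ and $\|U_{-t_n}\|$ converge in $[1,\infty]$.
\end{enumerate}
\end{theorem}

\hd{Remark 1.} The constants $\gamma_\pm$ measure instability, and they vanish under (G2). If $A$ acts on a finite dimensional subspace, then $\mu=0$ and $\gamma_\pm$ is twice the sum of the positive Lyapunov exponents of $\pm A$.

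\hd{Remark 2.} Under (G4) the family $\{x_j(t)\}$ is symmetric about $0$. Hence $\mu$ is even, $\gamma_+=\gamma_-$, $e(1-\alpha)=e(\alpha)$, and the Evans--Searles symmetry $I(-s)=I(s)+s$ holds on $\R$.

\hd{Remark 3.} Under (G1)--(G4), \cite[Theorem 2.4]{JPS1} represents $e(\alpha)$ as $-\int\log(1-\alpha/r)\,\dd\nu(r)$ with a unique signed measure $\nu$, and asks about its meaning. By \eqref{e}, $\nu$ is the image of $\frac12\mu$ under $x\mapsto(1-\e^x)^{-1}$. It is therefore positive, and it describes the density of singular values of the flow.

\subsection{Entropic fluctuations with respect to the NESS}

Assume (G1)--(G3). The non-equilibrium steady state (NESS) $\omega_+$ is the centered Gaussian measure with covariance $D_+$. Put $H_\pm=D_\pm^{-1}$. These forms are invariant under the flow, and $H_t\to H_\pm$ strongly as $t\to\pm\infty$. The function $\log\omega_+(\e^{-\alpha t\Sigma_t})$ is finite exactly on
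\[
J_t^+=\{\alpha\,|\,H_++\alpha(H_{-t}-H)>0\},
\]
which is the interval so denoted in \cite{JPS1}.

\begin{theorem}\label{t:GC}
Assume {\rm(G1)--(G3)}. The LDP under $\omega_+$ holds along $t_n\to\infty$ if and only if $J^+_{t_n}$ converges. The limit $\hat J^+$ is then contained in $J_\mu$, and the rate function is
\[
I^+(s)=\sup_{\alpha\in\hat J^+}\bigl(-\alpha s-e(\alpha)\bigr),\qquad I^+(\pm\infty)=\infty .
\]
\end{theorem}

With (G4) added, the ``if'' part is \cite[Theorem 2.7]{JPS1}.

\subsection{Convergence of the intervals}

The natural candidates for the limits of $J_t$ and $J_t^+$ are
\begin{align*}
J_\infty&=\{\alpha\,|\,(1-\alpha)H_++\alpha H>0,\ \ (1-\alpha)H+\alpha H_->0\},\\
J^+_\infty&=\{\alpha\,|\,(1-\alpha)H_++\alpha H>0,\ \ H_++\alpha(H_--H)>0\}.
\end{align*}
They are the true limits when the steady state correlations are integrable:
\begin{quote}
{\bf (G5)} $\displaystyle\int_\R\bigl\||\varsigma|^{1/2}\e^{t\cL}D_+|\varsigma|^{1/2}\bigr\|\,\dd t<\infty$.
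\end{quote}

\begin{theorem}\label{t:int}
Assume {\rm(G1)--(G3)}.
\begin{enumerate}
\item[\rm(1)] If $\alpha$ lies outside the closure of $J_\infty$, then $\alpha\notin J_t$ for all large $t$. The same is true of $J_\infty^+$ and $J_t^+$.
\item[\rm(2)] Under {\rm(G5)}, $J_t\to J_\infty$ and $J_t^+\to J_\infty^+$. Hence both LDPs hold as $t\to\infty$.
\item[\rm(3)] Under {\rm(G4)}, the numbers $\lo=\liminf_{t\to\infty}\|U_t\|^2$ and $\hi=\limsup_{t\to\infty}\|U_t\|^2$ satisfy
\begin{equation}\label{osc}
1\le\lo\le\hi\le\lo^2 .
\end{equation}
\item[\rm(4)] Every pair of real numbers satisfying \eqref{osc} occurs for a system obeying {\rm(G1)--(G4)}. If $\lo<\hi$, the system can be chosen so that the LDP as $t\to\infty$ fails under both $\omega$ and $\omega_+$.
\end{enumerate}
\end{theorem}

\section{Examples}

\subsection{Toy model}\label{s:toy}

Here we prove Theorem~\ref{t:int}\,(4). Fix a pair satisfying \eqref{osc}. On $\ell^2(\mathbb Z)$ let $(\cL_0x)_n=x_{n-1}-x_{n+1}$. The group $V_t=\e^{t\cL_0}$ is orthogonal and tends weakly to zero as $|t|\to\infty$. Let $\varphi$ be the basis vector at $0$. The function $(\varphi,V_t\varphi)$ is the Bessel function of order zero evaluated at $2t$, so it has a zero $t_0>0$. Put $\psi=V_{t_0}\varphi$ and
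\[
H^0=1+(\lo-1)(\psi,\cdot\,)\psi+(\lo/\hi-1)(\varphi,\cdot\,)\varphi,\qquad
f(t)=\max_\pm\,\sup_{x\ne0}\frac{(V_{\pm t}x,H^0V_{\pm t}x)}{(x,H^0x)} .
\]
The function $f$ is continuous and $f(0)=1$. Since $\lo/\hi\le H^0\le\lo$, we have $f\le\hi$, and the choice $x=\varphi$ gives $f(t_0)=\hi$. As $t\to\infty$, the plane spanned by $\varphi,\psi$ becomes orthogonal to its images under $V_{\pm t}$. Hence $f(t)\to\max(\lo,\hi/\lo)=\lo$.

We now superpose copies of this system running at very different speeds:
\[
\cL=\bigoplus_{k\ge1}\frac1{k!}\bigl(\cL_0\oplus(-\cL_0)\bigr),\qquad H=\bigoplus_{k\ge1}(H^0\oplus H^0).
\]
The site $n$ in the $k$-th pair gets a weight proportional to $2^{-k}(1+n^2)^{-1}$. Hypothesis (G1) holds because $\sum1/k!<\infty$, and (G2) is clear. Hypothesis (G3) holds with $D_\pm=1$, and (G4) holds with $\vartheta$ exchanging the two members of each pair. We have
\[
\|U_t\|^2=\sup_kf(t/k!).
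\]
This is at most $\hi$, with equality at $t=k!\,t_0$. It is at least $f(t)$, which tends to $\lo$. At $t=k!\sqrt{k+1}$, every argument $t/j!$ is either at least $\sqrt{k+1}$ or at most $1/\sqrt{k+1}$, so the supremum tends to $\lo$. The lower and upper limits are thus as prescribed.

Along the same two sequences, $\sup\spec(H_{-t}-H)$ tends to $\lo-\lo/\hi$ and to $\lo-1$, respectively. If $\lo<\hi$, then neither $J_t$ nor $J_t^+$ converges, and Theorems~\ref{t:ES} and~\ref{t:GC} show that both LDPs fail.\qed

\hd{Remark.} In this example $D_+=D_-$, so $e=0$ by \cite[Remark 1 after Theorem 2.4]{JPS1}. For $s>0$ the two rate functions under $\omega$ are $s/(\hi-1)$ and $s/(\lo-1)$. Thus even the local LDP of \cite[Theorem 2.4\,(3)]{JPS1} requires $\omega_+(\sigma)>0$. The global LDP also fails for some systems with $\omega_+(\sigma)>0$: add as a direct summand the system of Theorem~\ref{t:crystal}\,(4), with $1<T_\ell/T_r\le\lo$.

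\subsection{One-dimensional crystal}

The crystal of \cite[Section 3.2]{JPS1} has phase space $\cK=\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$ and generator $\cL(p,q)=(-jq,p)$, where $(jq)_n=3q_n-q_{n+1}-q_{n-1}$. The form $h=1\oplus j$ is conserved. Let $h_\ell,h_c,h_r$ be its compressions to $n<0$, $n=0$, $n>0$. The reference state used there is
\[
H=\beta_\ell h_\ell\oplus\beta_ch_c\oplus\beta_rh_r,\qquad\beta_s=1/T_s .
\]
We call a reference state \emph{local} if it satisfies (G1) and its inverse covariance differs from this one by a compact operator. We may assume $T_\ell\ge T_r$, and we set
\[
X=\beta_r-\beta_\ell,\qquad\delta_o=\beta_\ell/X,\qquad J_o=(-\delta_o,1+\delta_o).
\]
For the product state, \cite{JPS1} gives
\begin{equation}\label{echain}
e(\alpha)=-\frac{\sqrt5-1}{2\pi}\log\Bigl(1+\frac{(T_\ell-T_r)^2}{T_\ell T_r}\,\alpha(1-\alpha)\Bigr),\qquad\alpha\in J_o .
\end{equation}

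Let $\Pi_\R$ be the orthogonal projection of $L^2(\R,\dd u)$ onto the Hardy space of the upper half-plane. Define
\begin{gather*}
F=\e^{-\ii u^2}\Pi_\R\,\e^{\ii u^2}-\Pi_\R,\qquad N(\alpha)=\beta_\ell+X(\ind_{u<0}+\alpha F),\\
\alpha_*=\sup\{\alpha\,|\,N(\alpha)>0\}.
\end{gather*}
The number $\alpha_*$ depends only on $T_\ell/T_r$, and it is infinite if $T_\ell=T_r$. For a free quantum particle of momentum $u$, the operator $F$ measures the probability carried across the origin in a fixed time. The Bracken--Melloy constant \cite{BM} is
\[
c_{\rm BM}=-\inf\{(\psi,F\psi)\,|\,\psi\in L^2(\R_+),\ \|\psi\|=1\}.
\]

\begin{theorem}\label{t:crystal}
\begin{enumerate}
\item[\rm(1)] Every local state satisfies {\rm(G2)} and {\rm(G3)}, and its function $e$ is \eqref{echain}. As $t\to\infty$,
\[
J_t\to J_\infty\subset J_o,\qquad J_t^+\to J_\infty^+\cap(-\infty,\alpha_*)\subset J_o .
\]
In particular, the global LDP holds as $t\to\infty$ under both $\omega$ and $\omega_+$.
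\end{enumerate}
Suppose from now on that $T_\ell>T_r$.
\begin{enumerate}
\item[\rm(2)] We have $\delta_o\le\alpha_*<1+\delta_o$. Moreover, $c_{\rm BM}>0$ and $\alpha_*\le\delta_o/c_{\rm BM}$.
\item[\rm(3)] If the state is local and $\beta_\ell h\le H\le\beta_rh$, then $J_t\to J_o$ and $J_t^+\to(-\delta_o,\alpha_*)$.
\item[\rm(4)] There is a non-local state satisfying {\rm(G1)--(G4)} and $\beta_\ell h\le H\le\beta_rh$, with the same $D_\pm$ as the local states, for which both $J_t$ and $J_t^+$ tend to $J_o$. For this state, $I^+(-s)=I^+(s)+s$ for all $s\in\R$.
\end{enumerate}
\end{theorem}

\hd{Remark 1.} Remark~4 of \cite[Section 3.2]{JPS1} asks whether a perturbation $H+P$ of the product state can make the limit of $J_t^+$ equal to $J_o$. By Parts (1) and (2), no compact $P$ does this when $T_\ell\ne T_r$. By Part (4), a bounded $P$ that leaves the NESS unchanged does. Part (3) applies to the state of Remark~3 there, and gives the largest interval that a local state can have.

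\hd{Remark 2.} If $T_\ell/T_r>1+2/c_{\rm BM}$, then $\alpha_*<\frac12$. For every local state the right endpoint $b$ of the limit of $J_t^+$ is then below $\frac12$. It follows that $I^+(s)=-bs-e(b)$ near $s=0$, so
\[
I^+(-s)-I^+(s)=2bs\ne s\qquad\text{for small }s\ne0 .
\]
The Gallavotti--Cohen symmetry thus fails even for small $s$. The numerical value $c_{\rm BM}\approx0.04$ puts this threshold near $50$. Similarly, $\alpha_*<1$ exactly when $\delta_o<-\inf\spec(\ind_{u<0}+F)$, a constant estimated numerically as $0.128$ in \cite{PG}. No proof below uses these numerical values.

\hd{Remark 3.} Part (1) reduces the open problem in Remark~2 of \cite[Section 3.2]{JPS1} to spectral problems that do not involve time. We do not have elementary formulas for $\alpha_*$, or for the endpoints of $J_\infty$ and $J_\infty^+$ for a general local state.

\section{Proofs}

\subsection{Two auxiliary lemmas}

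Let $\cH_t=L^2([0,t];\cK)$. A \emph{symbol} is a function $z(k)=z_\infty+f(k)$, $k\in\R$, where $z_\infty$ is a bounded operator on $\cK$, $f$ is bounded in operator norm, and $\int\|f(k)\|_2^2\,\dd k<\infty$. Let $W_t(z)$ be the compression to $\cH_t$ of the Fourier multiplier $z$, and put
\[
\tau(z)=\frac1{2\pi}\int_\R\tr z(k)\,\dd k
\]
whenever this makes sense. We write $Z_t\sim z$ if $\sup_t\|Z_t\|<\infty$ and $\|Z_t-W_t(z)\|_2=o(\sqrt t)$. The next lemma is a standard form of Szeg\H o's theorem.

\begin{lemma}\label{l:sz}
\begin{enumerate}
\item[\rm(1)] The relation $\sim$ respects sums, products and adjoints.
\item[\rm(2)] If $Z_t\sim z$ and $Z_t'\sim z'$ with $z_\infty=z'_\infty=0$, then $t^{-1}\tr(Z_tZ'_t)\to\tau(zz')$.
\item[\rm(3)] Let $Z_t\sim z$ be self-adjoint, with $z_\infty=1$. If $\psi$ is continuous, and differentiable at $1$, then $\psi(Z_t)\sim\psi(z)$. If $\psi(x)/(x-1)^2$ is continuous, then $t^{-1}\tr\psi(Z_t)\to\tau(\psi(z))$.
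\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Let $\check f$ be the convolution kernel of $f$. The block of the multiplier between $[0,t]$ and its complement has squared Hilbert--Schmidt norm $\int\min(t,|s|)\|\check f(s)\|_2^2\,\dd s=o(t)$. This gives (1). Next,
\[
t^{-1}\|W_t(f)\|_2^2=\int(1-|s|/t)_+\|\check f(s)\|_2^2\,\dd s\to\tau(f^*f),
\]
and (2) follows by polarization. For (3), write $\psi(x)=\psi(1)+(x-1)\psi_1(x)$. Approximate $\psi_1$ uniformly by polynomials, and use (1) together with $\|Z_t-1\|_2=O(\sqrt t)$. The last claim is (2) applied to $Z_t-1$ and $\psi_1(Z_t)$.\qed

\begin{lemma}\label{l:ldp}
Let $Y_n=t_n^{-1}(c_n+\frac12\sum_j\lambda_{n,j}y_j^2)$, where $t_n\to\infty$ and $\sum_j|\lambda_{n,j}|<\infty$. Suppose that the intervals $\{\alpha\,|\,1+\alpha\lambda_{n,j}>0\text{ for all }j\}$ converge to $O\ni0$. Suppose also that $t_n^{-1}\log\mathbb E\,\e^{-\alpha t_nY_n}$ converges on $O$ to a differentiable function $\Lambda$. Then $Y_n$ satisfies the LDP on $\R$ with the good rate function $I(s)=\sup_{\alpha\in O}(-\alpha s-\Lambda(\alpha))$.
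\end{lemma}

\noindent{\bf Proof.} Chebyshev's inequality gives the upper bound. The usual change of measure \cite[Section 2.3]{DZ} gives the local lower bound at each point $s_\alpha=-\Lambda'(\alpha)$, $\alpha\in O$, where $I(s_\alpha)=-\alpha s_\alpha-\Lambda(\alpha)$.

By symmetry it remains to treat $s\ge s^+=\sup_\alpha s_\alpha$ with $I(s)<\infty$. Let $a=\inf O$. Then $s_\alpha\uparrow s^+$ as $\alpha\downarrow a$, and
\begin{equation}\label{conv}
I(s_\alpha)\le I(s)+\alpha(s-s_\alpha).
\end{equation}
For $\alpha<0$ the last term is non-positive, which settles the case $s=s^+$.

If $s>s^+$, then $a>-\infty$, since otherwise $I(s)=\infty$. So the largest coefficient, say $\lambda_{n,1}$, tends to $1/|a|$. Write $Y_n=Y_n'+\lambda_{n,1}y_1^2/2t_n$. The variables $Y_n'$ have the same limit $\Lambda$ on $O$, so they obey the lower bound at $s_\alpha$. The second summand is independent of $Y_n'$. It lies in a given neighborhood of $s-s_\alpha$ with probability at least $\exp(-t_n|a|(s-s_\alpha)-o(t_n))$. By \eqref{conv}, the total exponential cost is at most $I(s)+(\alpha-a)(s-s_\alpha)$. Now let $\alpha\downarrow a$.\qed

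\subsection{Proof of Theorem \ref{t:szego}}

We represent $U_t$ as a contractive system with feedback. Singular values of order one are then governed by Lemma~\ref{l:sz}. The very large ones come from inverting a single convolution operator, and we count them by an exact determinant identity.

\step{Step 1: Reduction to convolution operators.}
Let $A_0=A-BP_+B$ and $C_s=\e^{sA_0}$. Then $A_0+A_0^*=-B^2$. Consider the system
\[
\dot x=A_0x+Bu,\qquad v=u-Bx,\qquad\text{for which}\qquad\frac{\dd}{\dd s}\|x\|^2=\|u\|^2-\|v\|^2 .
\]
The map $(x(0),u)\mapsto(x(t),v)$ is an isometry of $\cK\oplus\cH_t$. It is onto, because one can substitute $u=v+Bx$ and solve backwards. Write this unitary as
\[
\begin{pmatrix}C_t&\Psi_t\\-\Phi_t&\Gamma_t\end{pmatrix},\qquad\text{so that}\qquad
\Phi_t\Phi_t^*=1-\Gamma_t\Gamma_t^*,\quad\Psi_t^*\Psi_t=1-\Gamma_t^*\Gamma_t .
\]
Here $(\Phi_tx)(s)=BC_sx$ and $\Gamma_t=1-M_t$, where $M_t$ is the Volterra convolution with kernel $BC_sB$.

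Taking $u=0$ gives $\int_0^\infty\|BC_sB\|_2^2\,\dd s\le\|B\|_2^2$. Hence $B(z-A_0)^{-1}B$ lies in the Hilbert--Schmidt valued Hardy space $H^2$ of the right half-plane. It has boundary values $m(k)$ at $z=\ii k$ almost everywhere, and $M_t=W_t(m)$. Since every $\Gamma_t$ is a contraction, so is $\Gamma(k)=1-m(k)$. In particular, $m$ is a symbol. Put
\[
a=1-P_+mP_+=P_-+P_+\Gamma P_+,\qquad a_t=W_t(a),\qquad G_t=1+M_tP_+a_t^{-1}P_+ .
\]
The operator $a_t$ is a contraction, and it is invertible because $a_t-1$ is Volterra. The determinant defining $\gamma_+$ in \eqref{gamma} is $\det_2a(k)$.

The feedback $u=P_+Bx$ turns the system into $\dot x=Ax$. Thus $w(s)=BU_sx(0)$ solves $w=\Phi_tx(0)+M_tP_+w$, which gives $P_+w=a_t^{-1}P_+\Phi_tx(0)$ and $w=G_t\Phi_tx(0)$. Since $\frac{\dd}{\dd s}\|x\|^2=(w,Ew)$, we obtain
\begin{equation}\label{feedback}
U_t=C_t+\Psi_tP_+a_t^{-1}P_+\Phi_t,\qquad K_t=\Phi_t^*G_t^*EG_t\Phi_t .
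\end{equation}

\step{Step 2: Small singular values of $a_t$.}
Let $g(x)=x-1-\log x$. If $b$ is invertible and $b-1$ is Hilbert--Schmidt, then
\begin{equation}\label{det2}
\tr g(b^*b)=\|b-1\|_2^2-2\log|{\det}_2b| .
\end{equation}
This is immediate when $b-1$ has finite rank, and it extends by continuity. As $a_t-1$ is quasinilpotent, $\det_2a_t=1$. Therefore
\begin{equation}\label{gbound}
t^{-1}\tr g(a_t^*a_t)=t^{-1}\|a_t-1\|_2^2\longrightarrow q:=\tau(|a-1|^2)<\infty .
\end{equation}
For $R\ge2$ let $c_R(x)=(-\log x-R)_+$. The function $g-c_R$ is continuous on $[0,1]$, lies between $0$ and $g$, and increases to $g$ as $R\to\infty$. Lemma~\ref{l:sz}\,(3) gives
\[
t^{-1}\tr\,(g-c_R)(a_t^*a_t)\to\tau\bigl((g-c_R)(a^*a)\bigr).
\]
By monotone convergence, $\tau(g(a^*a))\le q$. So $a(k)$ is injective, hence invertible, for almost every $k$. Subtracting from \eqref{gbound}, and applying \eqref{det2} to $a(k)$, we find
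\begin{equation}\label{escape-a}
\lim_{R\to\infty}\lim_{t\to\infty}t^{-1}\tr c_R(a_t^*a_t)=q-\tau(g(a^*a))=\gamma_+\in[0,\infty).
\end{equation}
By dominated convergence, $\epsilon_R:=\tau(c_R(a^*a))\to0$ as $R\to\infty$.

\step{Step 3: Large singular values of $U_t$.}
For a bounded operator $Z$ with singular values $s_j(Z)$, defined by the min-max principle, and for $R\ge0$, put
\[
L_R(Z)=\sum_j(2\log s_j(Z)-R)_+=\sup_{n\ge0}\bigl(2\log\|Z^{\wedge n}\|-nR\bigr).
\]
The second expression, and the bound $s_j(Z+Z')\le s_j(Z)+\|Z'\|$, give
\begin{equation}\label{horn}
\begin{aligned}
L_{R+R'}(ZZ')&\le L_R(Z)+L_{R'}(Z'),\\
L_{R+2}(Z+Z')&\le L_R(Z)\qquad\text{if }\|Z'\|\le2\le R .
\end{aligned}
\end{equation}
Note that $L_R(a_t^{-1})=\tr c_R(a_t^*a_t)$, and that $L_0$ vanishes on contractions. By \eqref{feedback},
\begin{equation}\label{upper}
L_{R+2}(U_t)\le L_R(a_t^{-1}).
\end{equation}

For the converse, introduce the column $Y$ and the row $Z$ given by
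\[
Y=\begin{pmatrix}\Psi_tP_+\\a_t\end{pmatrix},\qquad Z=\begin{pmatrix}P_+\Phi_t&a_t\end{pmatrix},\qquad
Ya_t^{-1}Z=\begin{pmatrix}U_t-C_t&\Psi_tP_+\\P_+\Phi_t&a_t\end{pmatrix}.
\]
The last operator differs from $U_t\oplus0$ by an operator of norm at most $2$. We use $W_t(b)^*W_t(b)\le W_t(b^*b)$ with $b=P_-\Gamma P_+$, and then $\Gamma^*\Gamma\le1$, to get
\[
Y^*Y=1-P_+\Gamma_t^*P_-\Gamma_tP_+\ge W_t(1-P_+\Gamma^*P_-\Gamma P_+)\ge W_t(a^*a).
\]
In the same way, $ZZ^*\ge W_t(aa^*)$.

Let $f_j$ be orthonormal eigenvectors of $Y^*Y$ for its eigenvalues $\eta_j<\e^{-R}$, and let $\hat f_j$ be their unitary Fourier transforms. Then $\eta_j\ge\int(\hat f_j,a^*a\hat f_j)\,\dd k$. The function $c_R$ is convex and non-increasing, so Jensen's inequality gives
\[
\tr c_R(Y^*Y)\le\sum_j\int_\R\bigl(\hat f_j(k),c_R(a(k)^*a(k))\hat f_j(k)\bigr)\,\dd k\le t\epsilon_R .
\]
The last step uses Bessel's inequality $\sum_j|(v,\hat f_j(k))|^2\le t\|v\|^2/2\pi$, valid for $v\in\cK$. Thus the left inverse $Y'=(Y^*Y)^{-1}Y^*$ satisfies $L_R(Y')\le t\epsilon_R$. The right inverse $Z'=Z^*(ZZ^*)^{-1}$ satisfies the same bound. Since $a_t^{-1}=Y'(Ya_t^{-1}Z)Z'$, \eqref{horn} yields
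\[
L_{3R+2}(a_t^{-1})\le L_R(U_t)+2t\epsilon_R .
\]
Combine this with \eqref{escape-a} and \eqref{upper}, and apply the result also to $-A$. We conclude that
\begin{equation}\label{escape}
\lim_{R\to\infty}\limsup_{t\to\infty}\Bigl|\frac1t\sum_j(\pm x_j(t)-R)_+-\gamma_\pm\Bigr|=0 .
\end{equation}
Moreover, $L_0(U_{\pm t})\le nL_0(U_{\pm t/n})\le n\|K_{\pm t/n}\|_1$, and the last term tends to $2t\|S\|_1$ as $n\to\infty$. Hence
\begin{equation}\label{total}
\sum_j|x_j(t)|\le4t\|S\|_1 .
\end{equation}

\step{Step 4: Singular values of order one.}
Put
\[
\rho=1-\Gamma\Gamma^*,\qquad G=1+mP_+a^{-1}P_+=(1-mP_+)^{-1},\qquad\kappa=\rho^{1/2}G^*EG\rho^{1/2}.
\]
For $0<\eta<1$ let $\psi(x)=1/\max(x,\eta)$. Define $G_t^\eta$ and $K_t^\eta$ by replacing $a_t^{-1}$ with $\psi(a_t^*a_t)a_t^*$ in $G_t$ and $K_t$. Define $G^\eta$ and $\kappa^\eta$ likewise. By Lemma~\ref{l:sz}, $G_t^\eta\sim G^\eta$ and $\Phi_t\Phi_t^*\sim\rho$, where $\rho_\infty=0$. So for $p\ge2$,
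\[
t^{-1}\tr(K_t^\eta)^p=t^{-1}\tr\bigl(G_t^{\eta*}EG_t^\eta\Phi_t\Phi_t^*\bigr)^p\to\tau\bigl((\kappa^\eta)^p\bigr).
\]
For fixed $\eta$ the operators $K_t^\eta$ are uniformly bounded. Hence $t^{-1}\tr f(K_t^\eta)\to\tau(f(\kappa^\eta))$ for every $f\in C_c^1(\R\setminus\{0\})$.

The rank of $K_t-K_t^\eta$ is at most twice the number of eigenvalues of $a_t^*a_t$ below $\eta$. By \eqref{gbound}, it is at most $2(q+o(1))t/g(\eta)$. Similarly,
\[
\frac1{2\pi}\int_\R\operatorname{rank}(\kappa-\kappa^\eta)\,\dd k\le\frac{2q}{g(\eta)} .
\]
By interlacing, a self-adjoint perturbation of rank $r$ changes $\tr f(\cdot)$ by at most $r\|f'\|_{L^1}$. Letting $\eta\to0$, we obtain
\begin{equation}\label{bulk}
t^{-1}\tr f(K_t)\to\tau(f(\kappa)),\qquad f\in C_c^1(\R\setminus\{0\}).
\end{equation}
We have $K_t>-1$, and by \eqref{total} at most $4t\|S\|_1/|\log\eta|$ of its eigenvalues lie below $-1+\eta$. So $\kappa(k)$ has no spectrum in $(-\infty,-1]$ for almost every $k$.

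It remains to identify the spectrum of $\kappa$. Since $1-mP_+$ is invertible almost everywhere, the resolvent identity shows that $B(\ii k+0-A)^{-1}B$ exists and equals $\tilde m=Gm$. From $G=1+\tilde mP_+$ and $\rho=m+m^*-mm^*$ we get $G\rho G^*=\tilde m+\tilde m^*+\tilde mE\tilde m^*$. Hence
\[
1+EG\rho G^*=(1+E\tilde m)(1+E\tilde m^*)=\Theta E\Theta^*E .
\]
The operators $\kappa$ and $EG\rho G^*$ have the same non-zero eigenvalues, with multiplicities. So \eqref{bulk} says that $t^{-1}\sum_j\delta_{x_j(t)}\to\mu$ vaguely on $\R\setminus\{0\}$. By \eqref{total}, $\int|x|\,\dd\mu<\infty$. This proves Part (1).

\step{Step 5: Conclusion.}
Let $\phi$ be as in Part (2), and put $\phi^R(x)=\phi(x)-c_+(x-R)_+-c_-(-x-R)_+$. This function is $o(|x|)$ at $0$ and at $\pm\infty$. For any $\varepsilon>0$ it is therefore within $\varepsilon|x|$ of a function in $C_c(\R\setminus\{0\})$. Step~4 and \eqref{total} give $t^{-1}\sum_j\phi^R(x_j(t))\to\int\phi^R\,\dd\mu$. Now let $R\to\infty$, using \eqref{escape} and dominated convergence.\qed

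\subsection{Proof of Theorem \ref{t:ES}}

\hd{Part (1)} Let $x_\pm=\pm\lim_n\log\|U_{\pm t_n}\|^2\in\overline\R$. Suppose that $x_+$ is finite. Applying Theorem~\ref{t:szego} to $(x-x_+-\varepsilon)_+$ shows that $\gamma_+=0$ and $\mu((x_+,\infty))=0$. The analogous statement holds for $x_-$. By \eqref{Jt}, $\hat J\subset J_\mu$.

For $\alpha\in\hat J$, the function $\phi_\alpha$ is continuous near $[x_-,x_+]\cap\R$ and is $O(x^2)$ at $0$. If $x_+=\infty$, then $\alpha>0$ and $\phi_\alpha(x)/|x|\to1-\alpha$ at $+\infty$. If $x_-=-\infty$, then $\alpha<1$ and $\phi_\alpha(x)/|x|\to\alpha$ at $-\infty$. Cut $\phi_\alpha$ off slightly beyond each finite endpoint and apply Theorem~\ref{t:szego}. This gives \eqref{e}.

\hd{Part (2)} The interval $\hat J$ need not contain $0$, so we tilt first. Consider the probability measure
\[
\exp\bigl(-t_n\Sigma_{t_n}/2-e_{t_n}(1/2)\bigr)\,\dd\omega .
\]
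Under it, the $y_j$ in \eqref{law} are independent centered Gaussians with variances $2/(1+\e^{x_j})$. Lemma~\ref{l:ldp} applies with $O=\hat J-\frac12$ and $\Lambda(\alpha)=e(\alpha+\frac12)-e(\frac12)$. It gives the rate function $I(s)+s/2+e(\frac12)$. Removing the density yields the local upper and lower bounds under $\omega$, with rate $I(s)$, at every $s\in\R$.

Since $\overline\R$ is compact, it remains to prove the local bounds at $\pm\infty$. As $e_t(\frac12)\le0$, we have $\omega(\Sigma_t<-R)\le\e^{-tR/2}$, which deals with $-\infty$. If $x_+<\infty$, Chebyshev's inequality with a negative $\alpha\in\hat J$ deals with $+\infty$.

Suppose that $x_+=\infty$, and let $\lambda_n\to\infty$ be the largest eigenvalue of $K_{t_n}$. By \eqref{total}, the terms $(\e^{x_j}-1)y_j^2$ in \eqref{law} with $x_j<0$ have a sum whose absolute value has mean $O(t_n)$. Markov's inequality and independence give, for each $R$ and a suitable constant $C_R$,
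\[
\omega(\Sigma_{t_n}>R)\ge\tfrac12\,\mathbb P(\lambda_ny_1^2>C_Rt_n)=\e^{-o(t_n)} .
\]
So the rate at $+\infty$ is $0$.

\hd{Part (3)} Every subsequence of $t_n$ has a further subsequence along which the intervals converge. By Part (2) and uniqueness of rate functions, all the resulting limits $\hat J$ give the same $I$. A convex function is bounded below by an affine one, so the formula for $I$ shows that the endpoints of $\hat J$ are the limits of $-I(s)/s$ as $s\to\pm\infty$. Hence all the limits $\hat J$ coincide.\qed

\subsection{Proof of Theorem \ref{t:GC}}

We adapt a computation from \cite[Section 4.6]{JPS1}. For $Q=D$ or $Q=D_+$, put $K_t^Q=Q^{1/2}(H_{-t}-H)Q^{1/2}$ and $Q_s=\e^{s\cL}Q\e^{s\cL^*}$. By (G2) and \eqref{cocycle}, $\|K_t^Q\|=O(1)$ and $\|K_t^Q\|_1=O(t)$. For $p\ge1$,
\[
\frac1t\tr(K_t^Q)^p=\frac2t\int_0^t\tr\Bigl(\varsigma Q_s\bigl[(H_{s-t}-H_s)Q_s\bigr]^{p-1}\Bigr)\dd s
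\to2\tr\Bigl(\varsigma D_+\bigl[(H_--H_+)D_+\bigr]^{p-1}\Bigr).
\]
To see the limit, substitute $s=t\theta$ and use strong convergence for $0<\theta<1$. The limit does not depend on $Q$. Hence the signed measures $t^{-1}\sum_j\lambda_j\delta_{\lambda_j}$, formed from the eigenvalues of $K_t^Q$, converge weakly to the same measure $\xi$ for both choices of $Q$. Away from $0$, $\xi$ is the image of $(\e^x-1)\,\dd\mu(x)$ under $x\mapsto\e^x-1$.

Suppose that $J^+_{t_n}\to\hat J^+$. By (G2), $0\in\hat J^+$. The measure $\xi$ is supported in the limit of the convex hulls of $\spec K_{t_n}^{D_+}$. So $\hat J^+\subset J_\mu$, and for $\alpha\in\hat J^+$,
\[
\frac1{t_n}\log\omega_+(\e^{-\alpha t_n\Sigma_{t_n}})\to\alpha\tr S-\frac12\int\frac{\log(1+\alpha\lambda)}\lambda\,\dd\xi(\lambda).
\]
The right-hand side is analytic on $\hat J^+$. The same computation with $Q=D$ shows that it equals $e(\alpha)$ near $0$, and hence on all of $\hat J^+$. Lemma~\ref{l:ldp} gives the LDP. The converse is proved as in Theorem~\ref{t:ES}\,(3).\qed

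\subsection{Proof of Theorem \ref{t:int}}

\hd{Part (1)} Let $\mathsf M_t$ be the operator whose positivity defines $J_t$ or $J_t^+$. As $t\to\infty$, the operators $\mathsf M_t$ and $\e^{-t\cL^*}\mathsf M_t\e^{-t\cL}$ converge strongly to the two operators that define $J_\infty$ or $J^+_\infty$, respectively. If $\mathsf M_{t_n}>0$ along a sequence, both limits are non-negative. They are affine in $\alpha$ and strictly positive at $\alpha=0$, so $\alpha$ lies in the closure of the corresponding interval.

\hd{Part (2)} Define $\Phi:\cK\to L^2(\R;\cK)$ by $(\Phi x)(s)=|2\varsigma|^{1/2}\e^{s\cL}D_+^{1/2}x$. By invariance of $D_+$, the operator $\rho=\Phi\Phi^*$ is convolution with twice the kernel in (G5). In particular, $\Phi$ is bounded. Put $c=1$ in the case of $J_t$, and $c=0$ in the case of $J_t^+$. By \eqref{cocycle},
\[
D_+^{1/2}\mathsf M_tD_+^{1/2}=1+\Phi^*\operatorname{sgn}(\varsigma)\chi_t\Phi,\qquad\chi_t=c\,\ind_{s<0}+\alpha\ind_{0<s<t}.
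\]
The two limit operators have the same form, with $\chi_t$ replaced by $\chi'=c\,\ind_{s<0}+\alpha\ind_{s>0}$ and by $\chi''=\alpha\ind_{s<0}$.

Let $T(\chi)=\rho^{1/2}\operatorname{sgn}(\varsigma)\chi\rho^{1/2}$. It has the same non-zero spectrum as $\Phi^*\operatorname{sgn}(\varsigma)\chi\Phi$. If $\alpha$ is in the limit interval, then $T(\chi')$ and $T(\chi'')$ are bounded below by $-1+\varepsilon$ for some $\varepsilon\in(0,1)$. By translation invariance, so is $T(\chi''(\cdot-t))$.

Choose real functions $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$ and Lipschitz constants $O(1/t)$, such that $\eta_1=0$ for $s>2t/3$ and $\eta_2=0$ for $s<t/3$. By (G5) and dominated convergence, $\|[\rho,\eta_i]\|\to0$. Polynomial approximation gives $\|[\rho^{1/2},\eta_i]\|\to0$. Since $\chi_t=\eta_1^2\chi'+\eta_2^2\chi''(\cdot-t)$,
\[
T(\chi_t)=\eta_1T(\chi')\eta_1+\eta_2T(\chi''(\cdot-t))\eta_2+o(1)\ge-1+\varepsilon-o(1).
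\]
So $\mathsf M_t>0$ for large $t$. Together with Part (1), this proves convergence.

\hd{Part (3)} The number $\|U_t\|^2$ is the least $\lambda$ with $H_{-t}\le\lambda H$, or equivalently $H\le\lambda H_t$. Passing to the limit along a sequence that realizes $\lo$ gives $H_-\le\lo H$ and $H\le\lo H_+$. Conjugation by $\vartheta$ turns the first inequality into $H_+\le\lo H$. By invariance of $H_+$, the second gives $H_{-t}\le\lo H_+\le\lo^2H$ for every $t$.

\hd{Part (4)} This was proved in Section~\ref{s:toy}.\qed

\subsection{Proof of Theorem \ref{t:crystal}}

\hd{Part (1)} We proceed in four steps.

\step{Step 1: Normal form.}
Send $(p,q)$ to
\[
z(k)=(2\pi)^{-1/2}\sum_n(p+\ii j^{1/2}q)_n\e^{\ii nk},\qquad k\in(-\pi,\pi).
\]
This identifies $(\cK,h)$ with $L^2(-\pi,\pi)$, regarded as a real Hilbert space. We transport quadratic forms by this map and keep their names, so that $h$ becomes $1$. The flow becomes multiplication by $V_t=\e^{\ii t\varpi}$, where $\varpi(k)=(3-2\cos k)^{1/2}$.

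Let $\Pi$ be the projection onto the Fourier modes $n\ge0$. It has compact commutators with continuous periodic functions. Hence a local state has $H=\beta_\ell+X\Pi+C$ with $C$ compact, and $H_{-t}=V_t^*HV_t$. Hypothesis (G2) follows.

Since $V_t\to0$ weakly, $V_t^*CV_t\to0$ strongly. Since $\varpi'(k)$ has the sign of $k$, non-stationary phase gives $V_t^*\Pi V_t\to\ind_{\pm k>0}$ strongly as $t\to\pm\infty$. So (G3) holds with
\begin{equation}\label{Hpm}
H_+=\beta_\ell+X\ind_{k<0},\qquad H_-=\beta_\ell+X\ind_{k>0}.
\end{equation}
If $(1-\alpha)H_++\alpha H>0$, then conjugating by $V_t$ and letting $t\to\infty$ gives $(1-\alpha)H_++\alpha H_->0$. This means $\alpha\in J_o$. So $J_\infty$ and $J_\infty^+$ are contained in $J_o$.

The $x_j(t)$ are the logarithms of the min-max values of the quotient $(z,H_{-t}z)/(z,Hz)$. A compact change of $H$ is the sum of an operator of rank $r$ and an operator of norm at most $\varepsilon$. On a subspace of codimension at most $2r$, it changes the quotient by a factor $1+O(\varepsilon)$, uniformly in $t$. So all local states have the same $\mu$, and $e$ is given by \eqref{echain}.

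\step{Step 2: Reduction to escaping sequences.}
Let $\mathsf M_t$ be as in the previous proof, and let $\alpha$ belong to $J_\infty$ or $J_\infty^+$, respectively. Call a sequence of unit vectors $z_n$, with times $t_n\to\infty$, \emph{escaping} if both $z_n$ and $V_{t_n}z_n$ tend weakly to zero.

Suppose that $\lambda=\liminf_{t\to\infty}\inf\spec\mathsf M_t\le0$. Choose $t_n\to\infty$ and unit vectors $z_n$ with $(\mathsf M_{t_n}-\lambda)z_n\to0$. Any weak limit point of $z_n$ is annihilated by the strong limit of $\mathsf M_t-\lambda$. That limit is strictly positive, so the limit point is zero. The same argument applies to $V_{t_n}z_n$ and $V_t\mathsf M_tV_t^*$. Hence $z_n$ is escaping. To prove that $\mathsf M_t>0$ for large $t$, it therefore suffices to show that
\begin{equation}\label{esc}
\liminf_{n\to\infty}(z_n,\mathsf M_{t_n}z_n)>0\quad\text{for every escaping sequence.}
\end{equation}
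Along such a sequence, terms of the form $C'$ or $V_{t_n}^*C'V_{t_n}$, with $C'$ a fixed compact operator, contribute $o(1)$.

\step{Step 3: The reference state.}
Here
\[
(z_n,\mathsf M_{t_n}z_n)=\beta_\ell+X\bigl((1-\alpha)\|\Pi z_n\|^2+\alpha\|\Pi V_{t_n}z_n\|^2\bigr)+o(1).
\]
The main term is at least $\beta_\ell+X\min(0,\alpha,1-\alpha)$, which is positive for $\alpha\in J_o$. So \eqref{esc} holds. With Theorem~\ref{t:int}\,(1), this gives $J_t\to J_\infty$.

\step{Step 4: The steady state.}
Up to negligible terms, $\mathsf M_t$ is now
\[
\mathsf M^0_t=\beta_\ell+X\bigl(\ind_{k<0}+\alpha(V_t^*\Pi V_t-\Pi)\bigr).
\]
Take smooth real periodic functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ near $\pi$ and $\chi_2=0$ near $0$. The commutators $[\Pi,\chi_i]$ are compact. So along an escaping sequence,
\begin{equation}\label{ims}
(z_n,\mathsf M_{t_n}z_n)=\sum_{i=1,2}(\chi_iz_n,\mathsf M^0_{t_n}\chi_iz_n)+o(1).
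\end{equation}

The function $u(k)=\operatorname{sgn}(k)(\varpi(k)-1)^{1/2}$ is smooth on $(-\pi,\pi)$, and $u'>0$ there. Define an isometry $\mathcal W:L^2(-\pi,\pi)\to L^2(\R)$ by $(\mathcal Wz)(u(k))=u'(k)^{-1/2}z(k)$, extended by zero. Then $\mathcal WV_t=\e^{\ii t(1+u^2)}\mathcal W$. The operators $\Pi-\frac12$ and $\mathcal W^*\Pi_\R\mathcal W-\frac12$ have the principal value kernels
\[
\frac1{2\pi}\,\frac1{1-\e^{\ii(k-k')}}\qquad\text{and}\qquad\frac{\ii}{2\pi}\,\frac{\sqrt{u'(k)u'(k')}}{u(k)-u(k')} .
\]
Their difference is bounded on $\supp\chi_1\times\supp\chi_1$, so $\chi_1(\Pi-\mathcal W^*\Pi_\R\mathcal W)\chi_1$ is compact. The term $i=1$ in \eqref{ims} is therefore $(\psi_n,N_{t_n}\psi_n)+o(1)$, where $\psi_n=\mathcal W\chi_1z_n$ and
\[
N_t=\beta_\ell+X\bigl(\ind_{u<0}+\alpha(\e^{-\ii tu^2}\Pi_\R\,\e^{\ii tu^2}-\Pi_\R)\bigr).
\]
Dilations commute with $\Pi_\R$ and $\ind_{u<0}$. So $N_t$ is unitarily equivalent to $N(\alpha)$ for every $t>0$.

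For $i=2$, use the map $z(k)\mapsto\overline{z(\pi-k)}$. It commutes with $\Pi$ and $\ind_{k<0}$, and it replaces $\varpi(k)$ by $-\varpi(\pi-k)$. This function is again even, has a non-degenerate minimum at $0$, and has positive derivative on $(0,\pi)$. So the same argument applies, and
\[
\liminf_{n\to\infty}(z_n,\mathsf M_{t_n}z_n)\ge\inf\spec N(\alpha).
\]
Since $\|F\|\le1$, we have $N(\alpha)>0$ for $|\alpha|<\delta_o$, and hence for $-\delta_o<\alpha<\alpha_*$. Thus \eqref{esc} holds for $\alpha\in J_\infty^+\cap(-\infty,\alpha_*)$.

Conversely, let $\alpha>\alpha_*$. There is then a unit vector $\psi\in C_c^\infty(\R)$ with $(\psi,N(\alpha)\psi)<0$. Given any $t_n\to\infty$, put $z_n=\mathcal W^*\psi_n$ with $\psi_n(u)=t_n^{1/4}\psi(t_n^{1/2}u)$. The supports of $z_n$ shrink to $\{0\}$, so the sequence is escaping and $\chi_2z_n=0$ for large $n$. The computation above gives $(z_n,\mathsf M_{t_n}z_n)\to(\psi,N(\alpha)\psi)<0$. Hence $\alpha\notin J_t^+$ for large $t$. Theorem~\ref{t:int}\,(1) completes the proof of convergence, and Theorems~\ref{t:ES} and~\ref{t:GC} give the two LDPs.

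\hd{Part (2)} We have just seen that $\alpha_*\ge\delta_o$. The kernel of $F$ is
\[
\e^{-\ii u^2/2}\,\frac{\sin((u^2-v^2)/2)}{\pi(u-v)}\,\e^{\ii v^2/2}.
\]
It is continuous, vanishes at $(0,0)$, and does not vanish at $(0,1)$. So it is not positive semidefinite on $\R_+$, that is, $c_{\rm BM}>0$. Testing $N(\alpha)$ on $L^2(\R_+)$ gives $\alpha_*\le\delta_o/c_{\rm BM}$.

Suppose that $\alpha_*\ge1+\delta_o$. Then $N(1+\delta_o)\ge0$, which reads
\[
\ind_{u>0}\le(1+\delta_o)(P_1+P_2),\qquad P_1=\e^{-\ii u^2}\Pi_\R\,\e^{\ii u^2},\quad P_2=1-\Pi_\R .
\]
Douglas's lemma \cite{Do} states that $TT^*\le cT'T'^*$ implies $\operatorname{Ran}T\subset\operatorname{Ran}T'$. Applied to the row $T'=(P_1\ P_2)$, it gives $L^2(\R_+)\subset\operatorname{Ran}P_1+\operatorname{Ran}P_2$. So a non-zero $\psi\in L^2(\R_+)$ can be written as
\[
\psi=\e^{-\ii u^2}f_++f_-,
\]
with $f_\pm$ in the Hardy spaces of the upper and lower half-planes.

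Define $w=-\e^{-\ii u^2}f_+$ in the second quadrant and $w=f_-$ in the third. The two boundary values on the negative axis agree, because $\psi$ vanishes there. So $w$ is analytic for $\operatorname{Re}u<0$. In the second quadrant, $|\e^{-\ii u^2}|=\e^{2\operatorname{Re}u\operatorname{Im}u}\le1$. Hence $w$ is uniformly square integrable on horizontal half-lines, and by the mean value property it is bounded for $\operatorname{Re}u\le-1$. Moreover, $|w(-1+\ii y)|\le C\e^{-2y}$ for $y\ge1$, so that
\[
\int_\R\frac{\log|w(-1+\ii y)|}{1+y^2}\,\dd y=-\infty .
\]
For a bounded analytic function on a half-plane this forces $w=0$. Then $f_\pm=0$ and $\psi=0$, a contradiction.

\hd{Part (3)} Now $\beta_\ell\le H\le\beta_r$, and the same bounds hold for $H_\pm$. For $\alpha\in J_o$, the operators $(1-\alpha)H_++\alpha H$ and $(1-\alpha)H+\alpha H_-$ are at least $\beta_\ell+X\min(0,\alpha,1-\alpha)>0$.

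The operator $H_++\alpha(H_--H)$ is at least $H_++\alpha(H_--\beta_r)$ if $\alpha\ge0$, and at least $H_++\alpha(H_--\beta_\ell)$ if $\alpha\le0$. By \eqref{Hpm}, these lower bounds take only the values $\beta_\ell$, $\beta_r-\alpha X$, $\beta_\ell+\alpha X$ and $\beta_r$. All four are positive on $J_o$. So $J_\infty=J_\infty^+=J_o$, and Parts (1) and (2) give the claim.

\hd{Part (4)} We replace position by arrival time, in the manner of Kijowski \cite{Ki}, which removes the backflow. Put
\[
(\Phi_\pm z)(s)=(2\pi)^{-1/2}\int_{\pm k>0}\e^{\ii s\varpi(k)}|\varpi'(k)|^{1/2}z(k)\,\dd k,\qquad s\in\R .
\]
Plancherel's theorem in the variable $\varpi$ gives $\Phi_\pm^*\Phi_\pm=\ind_{\pm k>0}$. Also, $(\Phi_\pm V_tz)(s)=(\Phi_\pm z)(s+t)$. With $H_+$ given by \eqref{Hpm}, define $H$ as the case $t=0$ of
\[
H_{-t}=H_++X\bigl(\Phi_+^*\ind_{s<t}\Phi_+-\Phi_-^*\ind_{s<t}\Phi_-\bigr).
\]
The right-hand side is then $V_t^*HV_t$ for every $t$, as the notation requires.

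We have $\beta_\ell\le H_t\le\beta_r$, which gives (G2) and $J_t\supset J_o$. The derivative in $t$ has finite rank, which gives (G1). The strong limits as $t\to\pm\infty$ are those in \eqref{Hpm}, which gives (G3).

The time reversal $(p,q)\mapsto(-p,q)$ acts by $(\vartheta z)(k)=-\overline{z(-k)}$. So $|\Phi_\pm\vartheta z|(s)=|\Phi_\mp z|(-s)$, and
\[
\vartheta H\vartheta=H_--X\bigl(\Phi_+^*\ind_{s>0}\Phi_+-\Phi_-^*\ind_{s>0}\Phi_-\bigr)=H .
\]
This is (G4).

Finally, $H_++\alpha(H_{-t}-H)$ is the direct sum of $\beta_\ell+\alpha XR_+$ on $\{k>0\}$ and $\beta_r-\alpha XR_-$ on $\{k<0\}$. Here $R_\pm=\Phi_\pm^*\ind_{0<s<t}\Phi_\pm$ satisfies $0\le R_\pm\le1$. So $J_t^+\supset J_o$ for all $t>0$. As in Step~1, $J_\infty$ and $J_\infty^+$ are contained in $J_o$. By Theorem~\ref{t:int}\,(1), both $J_t$ and $J_t^+$ tend to $J_o$. By Parts (1) and (2), the state is not local. Theorems~\ref{t:ES} and~\ref{t:GC} give $I^+=I$, and $I$ is symmetric by (G4).\qed

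\end{document}
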